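\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{subsection}
\numberwithin{lemma}{subsection}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\im}{{\rm i}}
\newcommand{\rd}{{\rm d}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\re}{\operatorname{Re}}

\title{Zeroes of pseudo-random and random Taylor series:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Borichev, Nishry and Sodin on the
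angular equidistribution of zeroes of
\[
F_\xi(z)=\sum_{n\ge0}\xi(n)\frac{z^n}{n!}\,,
\]
and of their extension to Wiener sequences found by Benatar, Borichev and Sodin.
We insert a smooth cut-off into Cauchy's formula for $\xi(k)$, multiply by
$\overline{\xi(k)}$, and average over $k$. The sub-mean value inequality then
finishes the proof. No asymptotic formula for $F_\xi$ is needed.
\end{abstract}

\section{Introduction}

Consider an entire function
\[
F_\xi(z)=\sum_{n\ge0}\xi(n)\frac{z^n}{n!}\,,\qquad \xi\colon\bZ_+\to\bC\,,
\]
and write $e(t)=e^{2\pi\im t}$. When the multipliers $\xi(n)$ oscillate
irregularly enough, the zeroes of $F_\xi$ favour no direction. This has been
established for

\medskip\noindent
(a) independent random signs (Littlewood--Offord~\cite{LO});

\medskip\noindent
(b) $\xi(n)=e(n^\beta)$ with $1<\beta<\frac32$ (Chen--Littlewood~\cite{CL});

\medskip\noindent
(c) $\xi(n)=e(qn^2)$ with irrational $q$ (Eremenko--Ostrovskii~\cite{EO}, where
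the earlier work of Valiron, Nassif and Littlewood on special $q$ is described);

\medskip\noindent
(d) irrational polynomial phases of any degree $d\ge2$, the phases $n^\beta$ with
non-integer $\beta\ge\frac32$, and bounded stationary sequences with a logarithmic
rate of mixing (Borichev--Nishry--Sodin~\cite{BNS});

\medskip\noindent
(e) all sequences that have autocorrelations and no gaps in the spectrum
(Benatar--Borichev--Sodin~\cite{BBS1}).

\medskip
The purpose of this note is to give a simpler proof of (d). The argument proves
(e) at no extra cost.

In \cite{BNS}, the function $F_\xi$ on the circle $|z|=R$ is approximated by an
exponential sum with a Gaussian weight, and the mean square of that sum over an arc
is bounded from below. This calls for correlations of $\xi$ on blocks of length about
$\sqrt R$. As a result, the phase $n^{3/2}$ needs a separate saddle point
analysis, the range $\beta<\frac32$ is quoted from~\cite{CL}, and the mixing case
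needs fourth moments. The simplest earlier proof known to us is that
of~\cite{BBS1}. It treats all cases at once by averaging the square in $R$ too.
For this it uses a finer approximation of $F_\xi$, estimates for the size, the sum
and the total variation of the resulting weights, and summation by parts.
Both proofs end with a lemma based on Azarin's limit sets.

We neither approximate $F_\xi$ nor square it. Instead, we use an exact formula,
linear in $F_\xi$. The weights in it are the ratios of the terms of the exponential
series to its maximal term, and all we need to know is that they lie in $[0,1]$ and
tend to~$1$. Sections~\ref{s:sub} and~\ref{s:cauchy} contain the whole proof of~(e).

The ingredients have a history. The role of autocorrelations, and the reduction to
a lower bound at sufficiently many points, come from~\cite{BNS}. The spectral
condition, and averaging over radii between $t$ and $(1+\delta)t$, come
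from~\cite{BBS1}. Testing a series against a function supported on an arc is a
classical tool for gap series, see Ingham~\cite{Ingham}. Division by the maximal term
is the starting point of the Wiman--Valiron method~\cite{Hayman}. Far shifts of the
coefficient sequence were used in a similar spirit by Agmon~\cite{Agmon} and
Breuer--Simon~\cite{BS} to detect natural boundaries. Our contribution is the way
these are combined in the proof of Lemma~\ref{l:main}.

\section{Main results}

\subsection{}
We keep the terminology of~\cite{BNS} and the numbering of its theorems.

\medskip\noindent{\bf Definition.}
A sequence $\xi$ is called {\em an $L$-sequence} when the functions
$t^{-1}\log|F_\xi(tz)|$ tend to $|z|$ in $L^1_{\rm loc}(\bC)$ as $t\to\infty$.

\medskip
Taking Laplacians, one sees that $F_\xi$ then has
$(\theta_2-\theta_1+o(1))\,r/(2\pi)$ zeroes in the sector
$\{|z|\le r,\ \theta_1\le\arg z<\theta_2\}$ as $r\to\infty$.

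\begin{theorem}\label{t:Q}
Let $Q(x)=q_2x^2+\dots+q_dx^d$, where the numbers $q_2,\dots,q_d$ are real and
not all rational. Then $e(Q(n))$ is an $L$-sequence.
\end{theorem}

\begin{theorem}\label{t:beta}
If $\beta>1$ and $\beta\notin\bZ$, then $e(n^\beta)$ is an $L$-sequence.
\end{theorem}

\subsection{}
Next, let $\xi\colon\bZ\to\bC$ be a stationary random sequence with
$\bE|\xi(0)|^2<\infty$. Its {\em spectral measure} is the non-negative measure
$\rho$ on the unit circle $\bT$ determined by
\begin{equation}\label{eq:stat}
\bE\bigl[\xi(k+j)\overline{\xi(k)}\bigr]=\int_\bT\la^j\,\rd\rho(\la)\,,
\qquad j,k\in\bZ\,.
\end{equation}
Its {\em maximal correlation coefficient} $r(m)$ is the supremum of
$|\bE[X\overline Y]|$ over random variables $X$, $Y$ of mean $0$ and variance $1$,
measurable with respect to $(\xi(n))_{n\le0}$ and $(\xi(n))_{n\ge m}$ respectively.
For this to make sense, $\xi(0)$ must have positive variance; otherwise $F_\xi$ is
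just a multiple of $e^z$.

\begin{theorem}\label{t:mix}
A stationary sequence with finite positive variance and with $r(m)\to0$ as
$m\to\infty$ is almost surely an $L$-sequence.
\end{theorem}

In~\cite{BNS} it is assumed in addition that $\xi$ is bounded and that
$r(m)=O((\log m)^{-\kappa})$ with $\kappa>1$. These assumptions were removed
in~\cite{BBS1}.

\subsection{}
Theorems~\ref{t:Q}--\ref{t:mix} have a common source. Given
$\xi\colon\bZ_+\to\bC$, put $\xi(n)=0$ for $n<0$.

\medskip\noindent{\bf Definition.}
We call $\xi$ {\em a Wiener sequence} if the finite limit
\begin{equation}\label{eq:wiener}
\gamma(j)=\lim_{N\to\infty}\frac1N\sum_{k=1}^N\xi(k+j)\overline{\xi(k)}
\end{equation}
exists for each $j\ge0$.

\medskip
The limit then exists for all $j\in\bZ$, with $\gamma(-j)=\overline{\gamma(j)}$,
and $\gamma$ is positive-definite. By Herglotz's theorem,
$\gamma(j)=\int_\bT\la^j\,\rd\rho(\la)$ for a unique finite measure $\rho\ge0$, again
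called the spectral measure.

\begin{theoremA}[Benatar--Borichev--Sodin]
Every Wiener sequence with $\spt(\rho)=\bT$ is an $L$-sequence.
\end{theoremA}

We prove Theorem~A from scratch, and then check its hypothesis in the three cases.

\subsection{}
For completeness, we also cover the Gaussian theorem of~\cite{BNS}, in which the
spectrum may have gaps. A sequence is called Gaussian if the real and imaginary
parts of its terms are jointly normal; non-zero means and degenerate covariances
are allowed.

\begin{theorem}\label{t:gauss}
Let $\xi$ be a Gaussian stationary sequence with spectral measure $\rho\ne0$, and
let $H(z)=\max\{\re(z\la)\colon\la\in\spt(\rho)\}$. Then, almost surely,
$t^{-1}\log|F_\xi(tz)|\to H(z)$ in $L^1_{\rm loc}(\bC)$ as $t\to\infty$.
\end{theorem}

The original proof of this theorem is already short. We follow it, but do without
limit sets and the P\'olya--Bernstein theorem. The two remaining theorems
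of~\cite{BNS}, Levin's theorem on almost periodic multipliers and a by-product on
periodicity of discrete-valued sequences, are not discussed here.

\section{Subharmonic preliminaries}\label{s:sub}

\subsection{}
The next lemma takes the place of \cite[Lemma~3.2.1]{BNS}. A quantitative relative,
proved with the Poisson--Jensen formula, appears in \cite[Section~3]{BBS2}.
Integrals over plane sets are taken with respect to area, and $D(a,r)$ is the open
disk of radius $r$ centred at $a$.

\begin{lemma}\label{l:sub}
Let $H\colon\bC\to\bR$ satisfy $|H(z)-H(w)|\le|z-w|$ and $H(tz)=tH(z)$ for $t>0$.
Let $F$ be an entire function, and put $u_t(z)=t^{-1}\log|F(tz)|$. Assume that

\smallskip\noindent
{\rm (i)} $\log|F(z)|\le H(z)+o(|z|)$ as $z\to\infty$;

\smallskip\noindent
{\rm (ii)} $\liminf_{t\to\infty}\,\sup_D\,(u_t-H)\ge0$ for every open disk $D$.

\smallskip\noindent
Then $u_t\to H$ in $L^1_{\rm loc}(\bC)$.
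\end{lemma}

\begin{proof}
Fix $R\ge1$ and $0<\e<1$. Cover $D(0,R)$ by at most $C(R/\e)^2$ disks $D_i$ of
radius $\e$ centred in $D(0,R)$, where $C$ is an absolute constant. Let $t$ be large.
By~(i), the function $v=H+\e-u_t$ is non-negative on $D(0,R+3)$. By~(ii), each $D_i$
contains a point $z_i$ with $u_t(z_i)\ge H(z_i)-\e$. We have
$D_i\subset D(z_i,2\e)\subset D(0,R+3)$, so the sub-mean value inequality for $u_t$
gives
\[
\int_{D_i}v\le\int_{D(z_i,2\e)}v
\le4\pi\e^2\bigl(H(z_i)+3\e-u_t(z_i)\bigr)\le16\pi\e^3 .
\]
Since $|u_t-H|\le v+\e$, summation over $i$ yields
$\int_{D(0,R)}|u_t-H|\le(16C+1)\pi R^2\e$.
\end{proof}

\section{Cauchy's formula with a cut-off}\label{s:cauchy}

\subsection{}
Let $\xi$ be a Wiener sequence with spectral measure $\rho$. By~\eqref{eq:wiener}
with $j=0$, there is a constant $B$ such that
\begin{equation}\label{eq:B}
\sum_{n=0}^N|\xi(n)|^2\le B^2N\,,\qquad N\ge1\,.
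\end{equation}
In particular, $|\xi(n)|\le B(n+1)$, so that $F_\xi$ is entire and
\begin{equation}\label{eq:upper}
|F_\xi(z)|\le B(1+|z|)\,e^{|z|}.
\end{equation}
Here is the matching lower bound.

\begin{lemma}\label{l:main}
Let $I\subset\bT$ be an open arc with $\rho(I)>0$, and let $\delta>0$. There is
$c>0$ such that, for every sufficiently large $t$, one can find an integer
$k\in(t,(1+\delta)t]$ and a point $\la\in I$ with
\[
|F_\xi(k\bar\la)|\ge c\,\frac{k^k}{k!}\,.
\]
\end{lemma}

\begin{proof}
Take $\phi\in C^2(\bT)$ supported in $I$, with $0\le\phi\le1$ and
$b=\int\phi\,\rd\rho>0$. Let $\nu$ be the normalized Lebesgue measure on $\bT$.
The Fourier coefficients $\widehat\phi(j)=\int\phi(\la)\la^{-j}\,\rd\nu(\la)$ are
$O((1+|j|)^{-2})$. For $k\ge1$, set
\begin{equation}\label{eq:a}
a(k)=\frac{k!}{k^k}\int_\bT F_\xi(k\bar\la)\,\la^k\,\phi(\la)\,\rd\nu(\la)\,.
\end{equation}
Without the factor $\phi$, this would be Cauchy's formula for $\xi(k)$. Since
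$0\le\phi\le1$, it is enough to find $k\in(t,(1+\delta)t]$ with $|a(k)|\ge c$.

Integrating the Taylor series term by term, we get
\[
a(k)=\sum_{j\in\bZ}\widehat\phi(j)\,w_k(j)\,\xi(k+j)\,,\qquad
w_k(j)=\frac{k^j\,k!}{(k+j)!}\,,
\]
with $w_k(j)=0$ for $j<-k$. For $j\ge0$, and for $-k\le j<0$, respectively,
\[
w_k(j)=\prod_{i=1}^j\frac k{k+i}\,,\qquad
w_k(j)=\prod_{i=0}^{|j|-1}\frac{k-i}k\,.
\]
Thus $0\le w_k(j)\le1$, and $w_k(j)\to1$ as $k\to\infty$ for each fixed $j$.

Now multiply by $\overline{\xi(k)}$ and average:
\[
\frac1N\sum_{k=1}^Na(k)\overline{\xi(k)}=\sum_{j\in\bZ}\widehat\phi(j)\,S_N(j)\,,
\qquad
S_N(j)=\frac1N\sum_{k=1}^Nw_k(j)\,\xi(k+j)\overline{\xi(k)}\,.
\]
By~\eqref{eq:B} and the Cauchy--Schwarz inequality,
\[
\frac1N\sum_{k=1}^N|\xi(k+j)\xi(k)|\le B^2\sqrt{1+|j|}\,,\qquad N\ge1\,.
\]
This has two consequences. First, since $w_k(j)\to1$, deleting the weights changes
$S_N(j)$ by $o(1)$ for fixed $j$, and so $S_N(j)\to\gamma(j)$. Second,
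$\widehat\phi(j)S_N(j)=O((1+|j|)^{-3/2})$ uniformly in $N$. By dominated convergence,
\begin{equation}\label{eq:key}
\lim_{N\to\infty}\frac1N\sum_{k=1}^Na(k)\overline{\xi(k)}
=\sum_{j\in\bZ}\widehat\phi(j)\int_\bT\la^j\,\rd\rho(\la)
=\int_\bT\phi\,\rd\rho=b\,.
\end{equation}
It follows from~\eqref{eq:key} and~\eqref{eq:B} that
\[
\sum_{t<k\le(1+\delta)t}a(k)\overline{\xi(k)}=(b\delta+o(1))\,t\,,\qquad
\sum_{t<k\le(1+\delta)t}|\xi(k)|\le B(1+\delta)\,t\,.
\]
Hence, for large $t$, some $k$ in this range has
$|a(k)|\ge b\delta/(2B(1+\delta))$.
\end{proof}

The mean square method of \cite{BNS,BBS1} gives a lower bound that is larger by a
factor of order $k^{1/4}$. Such a factor has no effect on $t^{-1}\log|F_\xi(tz)|$ in
the limit.

\subsection{Proof of Theorem~A}
We apply Lemma~\ref{l:sub} to $F=F_\xi$ and $H(z)=|z|$. Condition~(i) follows
from~\eqref{eq:upper}. Every open disk $D$ contains a set
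$\{s\bar\la\colon s_0<s\le(1+\delta)s_0,\ \la\in I\}$, where $s_0,\delta>0$ and $I$ is
a non-empty open arc. Since $\spt(\rho)=\bT$, we have $\rho(I)>0$. Take $k$ and $\la$
from Lemma~\ref{l:main}, used with $s_0t$ in place of $t$. The point $z=k\bar\la/t$
lies in $D$. As $\log(k^k/k!)=k+o(k)$, we obtain
\[
u_t(z)\ge\frac{k+o(k)}t=|z|+o(1)\,,\qquad t\to\infty\,,
\]
which is condition~(ii). \hfill$\Box$

\section{Proof of Theorems~\ref{t:Q} and~\ref{t:beta}}

\subsection{}
We use two textbook facts on uniform distribution
\cite[Chapter~1, Theorems~3.2 and~3.5]{KN}. The relation
\begin{equation}\label{eq:ud}
\sum_{k=1}^Ne(g(k))=o(N)\,,\qquad N\to\infty\,,
\end{equation}
holds for a real function $g$ on $[1,\infty)$ in each of the following cases:

\medskip\noindent
(Weyl) $g$ is a polynomial, and a coefficient other than the constant term is
irrational;

\medskip\noindent
(Fej\'er--van der Corput) for some integer $p\ge1$, the function $g$ is $p$ times
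differentiable, $g^{(p)}(x)\to0$ monotonically, and $x|g^{(p)}(x)|\to\infty$ as
$x\to\infty$.

\medskip
Let $\xi(n)=e(f(n))$. Suppose that~\eqref{eq:ud} holds for $g(x)=f(x+j)-f(x)$ and
every integer $j\ge1$. Then $\gamma(0)=1$ and $\gamma(j)=0$ for $j\ne0$. So $\xi$ is
a Wiener sequence with $\rho=\nu$, and Theorem~A applies.

\subsection{Proof of Theorem~\ref{t:Q}}
Let $q_\ell$, $\ell\ge2$, be the last irrational coefficient of $Q$. In
$g(x)=Q(x+j)-Q(x)$, the coefficient of $x^{\ell-1}$ equals $\ell jq_\ell$ plus a
rational number. Thus we are in Weyl's case. \hfill$\Box$

\subsection{Proof of Theorem~\ref{t:beta}}
Write $\beta=p+\alpha$ with an integer $p\ge1$ and $0<\alpha<1$. For
$g(x)=(x+j)^\beta-x^\beta$, the derivative $g^{(p)}(x)$ is a positive constant
multiple of $(x+j)^\alpha-x^\alpha$. The latter function is decreasing, and is
asymptotic to $j\alpha x^{\alpha-1}$. Thus we are in the Fej\'er--van der Corput
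case. \hfill$\Box$

\section{Proof of Theorem~\ref{t:mix}}

\subsection{}
Let $T$ be the shift on the space of sequences, and let the events $E_1$, $E_2$
depend only on $\xi(-n),\dots,\xi(n)$. For $m>2n$, stationarity gives
\[
\bigl|\bP(E_1\cap T^{-m}E_2)-\bP(E_1)\bP(E_2)\bigr|\le r(m-2n)\,,
\]
which tends to $0$ as $m\to\infty$. So $T$ is mixing, and hence ergodic. We apply
Birkhoff's theorem to the integrable variables $\xi(j)\overline{\xi(0)}$, $j\ge0$, as
in~\cite{BBS1}. It shows that almost every realization of $(\xi(n))_{n\ge0}$ is a
Wiener sequence whose spectral measure is the measure $\rho$ from~\eqref{eq:stat}.

\subsection{}
By Theorem~A, it remains to verify the classical fact that $\spt(\rho)=\bT$. Suppose
that $\rho$ is carried by a closed arc $K\ne\bT$. The centred sequence
$\eta=\xi-\bE\xi(0)$ has the spectral measure
$\rho_0=\rho-|\bE\xi(0)|^2\delta_1$, where $\delta_1$ is the unit mass at $1$; this
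measure is also carried by $K$. Fix $m\ge1$. For any polynomial
$P(\la)=\sum p_l\la^l$,
\[
\bE\Bigl|\eta(0)-\sum_{l\ge0}p_l\,\eta(m+l)\Bigr|^2
=\int_K|\la^{-m}-P(\la)|^2\,\rd\rho_0(\la)\,.
\]
Since $\bC\setminus K$ is connected, Runge's theorem makes the right-hand side as
small as we wish. As $\eta(0)$ has positive variance, it follows that $r(m)=1$ for
every $m$, a contradiction. \hfill$\Box$

\section{Proof of Theorem~\ref{t:gauss}}

\subsection{}
We check that $F_\xi$ and $H$ almost surely satisfy the assumptions of
Lemma~\ref{l:sub}. The function $H$ is positively homogeneous and $1$-Lipschitz.
The function $F_\xi$ is almost surely entire, since $\bE\sum|\xi(n)|R^n/n!<\infty$ for
every $R$. Expanding the square and using~\eqref{eq:stat}, we find, as in~\cite{BNS},
\begin{equation}\label{eq:V}
V(z)\stackrel{\rm def}=\bE|F_\xi(z)|^2=\int_\bT|e^{z\la}|^2\,\rd\rho(\la)
\le\rho(\bT)\,e^{2H(z)}.
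\end{equation}
Therefore the integral $J=\int_\bC|F_\xi(z)|^2e^{-2H(z)}(1+|z|)^{-3}$ has finite
expectation, and is almost surely finite. By the sub-mean value inequality,
\[
|F_\xi(z)|^2\le\frac1\pi\int_{D(z,1)}|F_\xi|^2\le J\,(2+|z|)^3e^{2H(z)+2},
\]
which gives condition~(i).

\subsection{}
Let $Z$ be a complex-valued Gaussian variable with $\bE|Z|^2=1$. Its real or its
imaginary part has second moment at least $\frac12$. That part has standard deviation
at least $\frac12$, or mean of modulus at least $\frac12$. In either case, its law
restricted to $[-\frac14,\frac14]$ has a density bounded by an absolute constant.
Hence $\bP\{|Z|<\e\}\le C\e$ for all $\e>0$, with an absolute constant $C$.

Apply this to $Z=F_\xi(k\zeta)/\sqrt{V(k\zeta)}$ and $\e=k^{-2}$. By the
Borel--Cantelli lemma, almost surely, for every $\zeta\in\bQ+\im\bQ$ and all
sufficiently large integers $k$,
\[
|F_\xi(k\zeta)|\ge k^{-2}\sqrt{V(k\zeta)}=e^{kH(\zeta)+o(k)}.
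\]
The last equality holds because, by~\eqref{eq:V}, $V(k\zeta)^{1/(2k)}$ is the
$L^{2k}(\rho)$-norm of the continuous function $\la\mapsto e^{\zeta\la}$, and so tends
to $e^{H(\zeta)}$. Given an open disk $D$, choose such a point $\zeta$ in $D$, and put
$k=\lfloor t\rfloor$, $z=k\zeta/t$. For large $t$ we have $z\in D$ and
$u_t(z)\ge H(z)+o(1)$. This is condition~(ii). \hfill$\Box$

\end{document}
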